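\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}\quad}

\begin{document}
\title{Wireless Capacity Below Threshold One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study capacity maximization with power control in the SINR model when the decoding threshold $\beta$ is less than one, as it is in spread-spectrum systems. Known algorithms lose a factor of $1/\beta$ in this range. We give an $O(\log(1/\beta))$-approximation for every metric space and every path-loss exponent.

Behind it is a tight structural bound: dividing the threshold by $Q$ is worth as much as having $Q$ separate channels, up to a worst-case factor of $\Theta(\log Q)$. For arbitrary individual thresholds we obtain the ratio $O(\log^2(1/\beta_{\min}))$. Under the Small-Set Expansion Hypothesis, no constant ratio is possible for that problem, even on a line.
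\end{abstract}

\maketitle

\section{Introduction}

A radio can decode a signal that is much weaker than the surrounding interference, if it pays with bandwidth. A network with $Q$ times the bandwidth needed by one link therefore has two options. It can cut the band into $Q$ channels. Or it can spread every transmission over the whole band, which divides the decoding threshold by $Q$.

Spreading suffers from the near--far problem. It tolerates many interferers at moderate distance, but a single sender next to the wrong receiver can ruin a transmission. How much does this cost in an arbitrary network, if links and powers are chosen well? Can a good choice be found efficiently?

We address both questions in the physical, or SINR, model. The basic task there is \emph{capacity maximization}: choose as many of $n$ given links as possible, with powers under which each reaches its threshold.

For thresholds of at least one, Kesselheim \cite{Kes11,Kes12} gave a constant-factor approximation. It works in every metric and allows each link its own threshold. He had to exclude thresholds below one, and showed that neither greedy nor ALOHA-like algorithms can exploit them \cite{Kes12}. One can run his algorithm with threshold one instead of $\beta<1$, but this loses a factor of $O(1/\beta)$. To our knowledge, $O(\min\{n,1/\beta\})$ has remained the best ratio for the general problem.

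\subsection{Our Contributions}

We reduce the ratio to $O(\log\min\{n,1/\beta\})$, an exponential improvement (Theorem~\ref{thm:approx}). When every link has its own positive threshold, we get the square of this bound, with the smallest threshold $\beta_{\min}$ in place of $\beta$ (Corollary~\ref{cor:indiv}). In particular, capacity maximization has an $O(\log^2 n)$-approximation with no restriction on the thresholds.

We also show that the problem changes its nature below one. Under the Small-Set Expansion Hypothesis, Kesselheim's constant ratio cannot be extended to all positive thresholds (Theorem~\ref{thm:sse}). For the related scheduling problem, every constant ratio is NP-hard to achieve, even with a common threshold (Theorem~\ref{thm:sched}).

The algorithms rest on a structural result. If some links fit into $Q$ channels at threshold one, then an $\Omega(1/\log Q)$ fraction of them fit into a single channel at threshold $1/Q$. This fraction is best possible (Theorem~\ref{thm:gap}).

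The source of the logarithm can be described briefly. At threshold one, no two links of similar length may be close together, so closeness can be treated symmetrically. At threshold $1/Q$, many links may share a neighborhood, provided that senders gather with senders and receivers with receivers. A solution thus assigns one of two roles to the regions of space, at all scales at once. We cut the instance into pieces of size $Q^{O(1)}$, and assign the roles in each piece from a random sample of its endpoints. Every link is served well by one of $O(\log Q)$ sampling rates.

Our algorithms apply to all metrics and all path-loss exponents, and assume that power is not capped. The structural bound is tight, but we do not determine the exact approximation threshold. For capacity with a common threshold, we show only that the problem is at least as hard as Maximum Tree Orientation.

\subsection{Related Work}

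Gupta and Kumar \cite{GK00} analyzed the capacity of SINR networks, and Moscibroda and Wattenhofer \cite{MW06} began the study of worst-case instances. Constant-factor algorithms for capacity are known for uniform power \cite{GHWW09}, for monotone sublinear powers \cite{HM11}, and for power control \cite{Kes11,Kes12}. They treat the threshold as a constant or require it to be at least one. Raising the threshold by splitting a feasible set is known as signal strengthening \cite{FKRV09,HW09}. Theorem~\ref{thm:gap} is a converse to it.

Spreading and channel splitting have been compared in Poisson networks with random access. There, spreading is worse by a polynomial factor in $Q$ \cite{WYAV05,JAW08}. Our result shows that link selection and power control reduce the loss to a logarithmic one, for any placement of the nodes.

We borrow several techniques. The greedy pass, and its analysis by weighted inductive independence, follow \cite{Kes11,HHMW13}. Our power assignment is a truncated form of Kesselheim's \cite{Kes11,Kes12}. We also use region growing \cite{LR99}, distances to random samples as in Bourgain's embedding \cite{Bou85}, and padded partitions \cite{CKR05,MN07}. Our lower bounds pass through orientations of trees, where a logarithmic gap of the same kind is known \cite{MBZS08}.

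\subsection{Outline of the Paper}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:struct} states the two structural theorems. Section~\ref{sec:apps} derives the capacity results. The structural theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:further} gives further consequences.

\section{Model and Definitions}\label{sec:model}

The input is a set $L$ of $n$ links in a metric space. Link $i$ has sender $s_i$, receiver $r_i$ and length $\ell_i=d(s_i,r_i)>0$. Endpoints of different links may coincide. We put $d_{ji}=d(s_j,r_i)$, so that $d_{ii}=\ell_i$. We order the links by length, breaking ties in a fixed way, and write $j\prec i$ if $j$ comes first.

Fix a path-loss exponent $\alpha>0$ and a noise level $N>0$. A set $S$ is \emph{$\beta$-feasible} if there are powers $P_i>0$ with
\begin{equation}\label{eq:sinr}
 \frac{P_i/\ell_i^\alpha}{N+\sum_{j\in S\setminus\{i\}}P_j/d_{ji}^\alpha}\ \ge\ \beta \qquad\text{for all } i\in S .
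\end{equation}
The left side is the \emph{SINR} of $i$, and its numerator is the \emph{signal}. With \emph{individual thresholds}, the right side is a given number $\beta_i>0$.

Let $\OPT_\beta$ be the largest size of a $\beta$-feasible subset of $L$. For an integer $Q$, let $\OPT^{Q}$ be the largest size of a union of $Q$ subsets that are each $1$-feasible. This is the capacity of $Q$ channels.

All hidden constants depend only on $\alpha$. Our algorithms are randomized, run in polynomial time, and always return feasible sets. Size bounds hold in expectation, and repetition makes them hold with high probability.

\header{Reversal}
Let $A$ be the matrix on $S$ with zero diagonal and $A_{ij}=\beta\ell_i^\alpha/d_{ji}^\alpha$. By Perron--Frobenius theory, $S$ is $\beta$-feasible exactly when $A$ is finite and has spectral radius less than one. In that case the powers solve a linear system. Exchanging sender and receiver in every link turns $A$ into a matrix similar to its transpose. Hence \emph{reversing all links preserves feasibility}.

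\header{Splitting}
We use signal strengthening in the following form, proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:split}
Let $S$ be $\beta$-feasible and let $\beta'\ge\beta$. We can find $\lceil4\beta'/\beta\rceil$ disjoint $\beta'$-feasible sets that cover at least half of $S$.
\end{lemma}

Thus a constant factor in the threshold costs a constant factor in size. Taking $\beta'=1$ and keeping the $Q$ largest sets gives
\begin{equation}\label{eq:upper}
 \OPT_{\beta}\le 8\,\OPT^{Q}\qquad\text{whenever } 1/Q\le\beta\le1 .
\end{equation}

\header{Weights}
Let $d(i,j)$ be the least distance between an endpoint of $i$ and an endpoint of $j$. Then $d(i,k)\le d(i,j)+\ell_j+d(j,k)$. For $i\ne j$ define
\[
 w(i,j)=\min\Bigl\{1,\ \Bigl(\frac{\min\{\ell_i,\ell_j\}}{d(i,j)}\Bigr)^{\alpha}\Bigr\},
\]
and let $w(i,i)=0$. These weights do not distinguish senders from receivers.

\begin{lemma}[Kesselheim {\cite[Lemma 3]{Kes12}}]\label{lem:kes}
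Every $1$-feasible set $F\subseteq L$ has a subset $F'$ of size $\Omega(|F|)$ such that every $j\in L$ satisfies
\[
 \sum_{i\in F',\ i\succ j}\min\bigl\{1,\ (\ell_j/d_{ji})^\alpha+(\ell_j/d_{ij})^\alpha\bigr\}=O(1).
\]
\end{lemma}

The original statement has one more nonnegative term inside the minimum. Since $\min\{d_{ji},d_{ij}\}\le d(i,j)+\ell_j$, each summand is at least $2^{-\alpha}w(j,i)$. So the lemma also gives $\sum_{i\in F',\,i\succ j}w(j,i)=O(1)$.

\section{Structural Properties}\label{sec:struct}

The following notion stands between many channels and a low threshold.

\begin{definition}
A set $S$ of links is \emph{$K$-sparse} if $\sum_{j\in S}w(i,j)\le K$ for every $i\in S$.
\end{definition}

Large sparse sets can be found greedily. They need not be feasible at any threshold, since a sender may lie on another link's receiver. The first theorem bounds the cost of repairing this.

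\begin{theorem}\label{thm:main}
Let $K\ge2$ be an integer. In every $K$-sparse set $S$ we can find a $(1/K)$-feasible subset of size $\Omega(|S|/\log K)$.
\end{theorem}

The second theorem determines the worst-case price of spreading.

\begin{theorem}\label{thm:gap}
For every link set and every integer $Q\ge2$,
\[
 \Omega\bigl(\OPT^{Q}/\log Q\bigr)\ \le\ \OPT_{1/Q}\ \le\ 8\,\OPT^{Q}.
\]
For every $Q\ge 2$ there is a link set on the real line with $\OPT_{1/Q}=O(\OPT^{Q}/\log Q)$.
\end{theorem}

Power control is essential here. Take $Q$ links with a common receiver and lengths $Q^{2i/\alpha}$, $i=1,\dots,Q$. They fit into $Q$ channels, but with equal powers no two of them reach threshold $1/Q$ together.

\section{Applications}\label{sec:apps}

\subsection{Capacity with a Common Threshold}

Algorithm~\ref{alg} finds the sparse set to which we apply Theorem~\ref{thm:main}.

\begin{algorithm}
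\caption{\textsc{Sparse}$(L,Q)$}\label{alg}
\begin{algorithmic}[1]
\STATE $R\gets\emptyset$
\FOR{each $i\in L$, in increasing order}
\STATE add $i$ to $R$ if $\sum_{j\in R}w(j,i)\le Q$
\ENDFOR
\STATE return $S=\{i\in R:\sum_{j\in R}w(i,j)\le4Q\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg} returns a $4Q$-sparse set of size $\Omega(\OPT^{Q})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:kes} to each channel of an optimal $Q$-channel solution. This gives a set $O$ of size $\Omega(\OPT^Q)$ and a constant $C$ such that $\sum_{i\in O,\,i\succ j}w(j,i)\le CQ$ for all $j\in L$. Every $i\in O\setminus R$ was rejected because of earlier links in $R$. Therefore
\[
 Q\,|O\setminus R|\ \le\ \sum_{j\in R}\ \sum_{i\in O,\ i\succ j}w(j,i)\ \le\ CQ\,|R|,
\]
and $|R|\ge|O|/(C+1)$. The unordered pairs in $R$ have total weight at most $Q|R|$. So $\sum_{j\in R}w(i,j)$ averages at most $2Q$ over $i\in R$, and $|S|\ge|R|/2$.
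\end{proof}

\begin{theorem}\label{thm:approx}
Capacity maximization with power control and threshold $\beta\le1$ has an approximation algorithm with ratio $O(1+\log\min\{n,1/\beta\})$.
\end{theorem}

\begin{proof}
Assume $n\ge2$ and let $Q=\lceil1/\beta\rceil$. By Lemma~\ref{lem:greedy} and \eqref{eq:upper}, we find a $4Q$-sparse set of size $\Omega(\OPT_\beta)$. Every subset of $L$ is $n$-sparse, so Theorem~\ref{thm:main} applies with $K=\min\{4Q,n\}$. It gives a $(1/K)$-feasible set of size $\Omega(\OPT_\beta/\log K)$. As $1/K\ge\beta/8$, Lemma~\ref{lem:split} extracts a $\beta$-feasible subset at a constant loss.
\end{proof}

\subsection{Capacity with Individual Thresholds}

\begin{corollary}\label{cor:indiv}
Let $\Lambda=\max\{2,\min\{n,1/\beta_{\min}\}\}$. Capacity maximization with power control and individual thresholds has an $O(\log^2\Lambda)$-approximation.
\end{corollary}

\begin{proof}
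We divide the links into $O(\log\Lambda)$ classes, approximate each within $O(\log\Lambda)$, and return the best solution.

For the links with $\beta_i\ge1$, we use the constant-factor algorithm of \cite[Theorem 4]{Kes12}. The links with $\beta_i\le1/n$ form an $n$-sparse set, so Theorem~\ref{thm:main} serves an $\Omega(1/\log n)$ fraction of them. If such links exist, then $\Lambda\ge n$.

The remaining links fall into $O(\log\Lambda)$ classes of the form $\beta_i\in(b/2,b]$ with $b\le 1$. On each we run Theorem~\ref{thm:approx} with $\beta=b$. The optimum of the class is at most its $\OPT_{b/2}$, which is $O(\OPT_b)$ by Lemma~\ref{lem:split}.
\end{proof}

Some dependence on the thresholds is necessary. The next theorem is proved in Appendix~\ref{app:sse}, where the hypothesis is stated.

\begin{theorem}\label{thm:sse}
Assume the Small-Set Expansion Hypothesis. For every fixed $\alpha>0$, it is NP-hard to approximate capacity with power control and individual thresholds within any constant factor. This holds on the real line, with $1/\beta_{\min}$ polynomial in $n$.
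\end{theorem}

\section{Proofs of the Structural Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has three steps. We cut the set into small pieces, separate senders from receivers inside each piece, and then assign powers.

Two links \emph{touch} if $w(i,j)=1$, that is, if $d(i,j)\le\min\{\ell_i,\ell_j\}$. The \emph{components} of a set of links are the connected components of this relation on the set. In a $K$-sparse set, each link touches at most $K$ others. Subsets of $K$-sparse sets are $K$-sparse.

\begin{lemma}\label{lem:local}
In every $K$-sparse set $S$ we can find a subset of size $\Omega(|S|)$ whose components have size $K^{O(1)}$.
\end{lemma}

\begin{proof}
It suffices to find a nonempty $T\subseteq S$ of size $K^{O(1)}$ that is touched by only $O(|T|)$ other links. We then keep $T$, discard the links touching it, and repeat on the rest.

If $S$ has a component of size at most $K$, we take it as $T$. Otherwise, insert the links in increasing order. Let $i$ be the first link whose insertion creates a component with more than $K$ links. For $t\ge1$, let $T_t$ be the component of $i$ in the set
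\[
 \{j\in S:\ \ell_j\le t\ell_i,\ d(i,j)\le t\ell_i\}.
\]
We need three facts about these sets.

\emph{(a) If $t\ge2K$, then $|T_t|>K$.} Link $i$ lies in a connected set of $K+1$ links, none longer than $i$. They are all within distance $2K\ell_i$ of $i$.

\emph{(b) $|T_t|\le(1+Kt^\alpha)(1+K^2)$.} Every $j\succ i$ in $T_t$ has $w(i,j)\ge t^{-\alpha}$. So $T_t$ has at most $1+Kt^\alpha$ links $j\succeq i$. Its other links form components of size at most $K$, by the choice of $i$. Each such component touches some $j\succeq i$ in $T_t$, and each $j$ touches at most $K$ of them.

\emph{(c) At most $|T_{3t}|+1+3^\alpha K$ links touch $T_t$.} If $k$ touches $j\in T_t$, then $d(i,k)\le d(i,j)+\ell_j+d(j,k)\le3t\ell_i$. If also $\ell_k\le3t\ell_i$, then $k\in T_{3t}$. Any two of the longer links $k$ are within distance $7t\ell_i$, so their weight is at least $3^{-\alpha}$. There are thus at most $1+3^\alpha K$ of them.

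Try $t=2K\cdot3^h$ for $h=0,1,2,\dots$, and stop as soon as $|T_{3t}|\le2\cdot3^\alpha|T_t|$. If the first $h$ trials fail, then (a) and (b) give
\[
 (2\cdot3^\alpha)^hK\ \le\ |T_{2K\cdot 3^h}|\ \le\ 4K^3(2K)^\alpha\,3^{\alpha h}.
\]
Hence $2^h\le4K^2(2K)^\alpha$, and we stop at some $t=K^{O(1)}$. By (b), the set $T=T_t$ has size $K^{O(1)}$. By (a) and (c), it is touched by $O(|T|)$ links.
\end{proof}

The second step aims for the following property.

\begin{definition}
A $K$-sparse set $X$ is \emph{$K$-separated} if every $i\in X$ satisfies
\begin{itemize}
\item[(S1)] $\sum_{j\in X\setminus\{i\}}\bigl(\min\{\ell_i,\ell_j\}/d_{ji}\bigr)^\alpha\le K$, and
\item[(S2)] $d_{ji}\ge\ell_i$ for all $j\in X$ with $\ell_j\ge4\ell_i$.
\end{itemize}
\end{definition}

The terms in (S1) are not capped at one, but they involve only distances from senders to a receiver. To control them we use random partitions. Below, $B(x,t)$ is the closed ball of radius $t$ in $V$.

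\begin{lemma}[Mendel and Naor {\cite[Lemma 3.1]{MN07}}]\label{lem:mn}
Let $V$ be a finite multiset of points in a metric space, and let $\Delta>0$. We can sample a partition of $V$ into clusters of diameter at most $\Delta$ such that, for all $x\in V$ and $0<t\le\Delta/8$,
\[
 \Pr[B(x,t)\text{ lies in one cluster}]\ \ge\ \Bigl(\frac{|B(x,\Delta/8)|}{|B(x,\Delta)|}\Bigr)^{16t/\Delta}.
\]
\end{lemma}

Their proof also covers coinciding points; we recall it in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:sep}
Let $S$ be a $K$-sparse set whose components have size at most $m$, where $m\ge2$. After possibly reversing all links, we can find an $O(K)$-separated subset of size $\Omega(|S|/\log m)$.
\end{lemma}

\begin{proof}
If $i$ and $j$ lie in different components, then $d_{ji}\ge d(i,j)>\min\{\ell_i,\ell_j\}$. Such a pair satisfies (S2), and its term in (S1) is at most $w(i,j)$. So we can concentrate on pairs inside one component.

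\header{Sampling}
For a component $T$, let $Y_T$ be the multiset of its $2|T|$ endpoints. For $j\in T$, let $a_j$ and $b_j$ count the points of $Y_T$ within distance $\ell_j/3$ of $r_j$ and of $s_j$, respectively. After possibly reversing all links, at least half of the links of $S$ have $a_j\ge b_j$.

Choose $u$ uniformly from $\{1,\dots,\lfloor\log_2(2m)\rfloor+1\}$. Put each point of $Y_T$ into a sample $Z_T$ independently with probability $2^{-u}$. For $x\in Y_T$ let $f(x)=d(x,Z_T)$, which is $\infty$ if the sample is empty. Call $j$ a \emph{candidate} if
\[
 f(r_j)\le\ell_j/3<f(s_j).
\]

Suppose that $a_j\ge b_j$ and that $u$ takes the value with $2^{u-1}\le a_j<2^u$. The sample meets the ball around $r_j$ with probability at least $1-e^{-1/2}>1/3$. It misses the ball around $s_j$ with probability at least $(1-2^{-u})^{2^u}\ge1/4$. The two balls are disjoint, so $j$ is a candidate with probability at least $1/12$. The expected number of candidates is therefore $\Omega(|S|/\log m)$.

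The function $f$ is $1$-Lipschitz on $Y_T$. So both endpoints of a candidate $j$ have $f\le4\ell_j/3$. Moreover, if $i$ and $j$ are candidates in $T$ with $\ell_j\ge4\ell_i$, then
\[
 d_{ji}\ge f(s_j)-f(r_i)>(\ell_j-\ell_i)/3\ge\ell_i .
\]
Thus the candidates satisfy (S2).

\header{Assigning roles}
For each component $T$ and each $R\in\{2^z:z\in\mathbb Z\}$, let $V_{T,R}$ consist of the endpoints $x$ of candidates in $T$ with $R/2\le f(x)<4R$. Each endpoint lies in at most three of these sets.

A link with an endpoint in $V_{T,R}$ has length at least $3R/8$. Two such links within distance $R$ have weight at least $3^{-\alpha}$. Hence every ball of radius $R/2$ in $V_{T,R}$ has at most $J:=2(1+3^\alpha K)$ points.

Partition each $V_{T,R}$ by Lemma~\ref{lem:mn} with $\Delta=R/2$. Give each cluster the role \emph{send} or \emph{receive}, uniformly and independently.

Consider a candidate $j\in T$, and let $R$ be the scale with $R\le f(s_j)<2R$. Then
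\[
 3R/4\le\ell_j<6R .
\]
Let $t_h=2^{-h}R/16$, and take all balls in $V_{T,R}$. Let $h_j$ be the least integer $h\ge0$ with
\begin{equation}\label{eq:heavy}
 |B(s_j,t_h)|\ \ge\ 2^{-(\alpha+1)h}J .
\end{equation}
It exists because every such ball contains $s_j$. We \emph{keep} $j$ if three conditions hold:
\begin{enumerate}
\item the ball $B(s_j,t_{h_j})$ lies in one cluster of $V_{T,R}$;
\item the cluster of $s_j$ in $V_{T,R}$ has role \emph{send};
\item every cluster that contains $r_j$, at any scale, has role \emph{receive}.
\end{enumerate}

Write $h=h_j$. We have $t_h\le\Delta/8$ and $16t_h/\Delta=2^{1-h}$. By Lemma~\ref{lem:mn} and \eqref{eq:heavy}, condition (1) holds with probability at least
\[
 2^{-(\alpha+1)h2^{1-h}}\ \ge\ 2^{-(\alpha+1)}.
\]
Since $\ell_j>\Delta$, the cluster in (2) does not contain $r_j$. So (2) and (3) prescribe the roles of at most four distinct clusters. Each candidate is therefore kept with probability at least $2^{-(\alpha+5)}$.

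\header{Bounding the interference}
Fix a kept link $j$, with $T$ and $R$ as above. We claim that
\begin{equation}\label{eq:out}
 \sum_{i\ne j\text{ kept}}\bigl(\min\{\ell_i,\ell_j\}/d_{ji}\bigr)^\alpha=O(K).
\end{equation}
Links outside $T$ contribute at most $K$ in total. If $i\in T$ and $d_{ji}>t_0$, then $\ell_j<96\,d_{ji}$, and the term of $i$ is at most $96^\alpha w(i,j)$. These terms sum to $O(K)$ as well.

Now let $i\in T$ and $d_{ji}\le t_0$. Then $|f(r_i)-f(s_j)|\le R/16$, so $r_i\in V_{T,R}$. Its cluster has role \emph{receive}, so $r_i\notin B(s_j,t_{h_j})$. Thus $t_{h+1}<d_{ji}\le t_h$ for some $h<h_j$. For this $h$, inequality \eqref{eq:heavy} fails, so there are fewer than $2^{-(\alpha+1)h}J$ such links. Each has a term of at most $(\ell_j/t_{h+1})^\alpha\le192^\alpha2^{\alpha h}$. Together they contribute at most $192^\alpha J\sum_{h\ge0}2^{-h}=O(K)$, which proves \eqref{eq:out}.

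Summing \eqref{eq:out} over the kept links $j$ shows that the sum in (S1) is $O(K)$ on average over the kept links $i$. Discard the links for which it exceeds twice the average. At least half remain, and they form an $O(K)$-separated set.
\end{proof}

It remains to choose powers. As in \cite{Kes11}, each link adapts to the interference from longer links. Here it measures that interference only down to the scale of its own length.

\begin{lemma}\label{lem:power}
For $K\ge1$, every $K$-separated set $X$ is $\Omega(1/K)$-feasible.
\end{lemma}

\begin{proof}
All sums below range over $X$. Let $\kappa=1/(4\cdot12^\alpha K)$. In decreasing order of length, define
\[
 \Phi_i=N+\sum_{k\succ i}\frac{P_k}{(\ell_i+d_{ki})^\alpha},\qquad P_i=\kappa\,\ell_i^\alpha\,\Phi_i .
\]
The signal of $i$ is $\kappa\Phi_i$. Its interference is $F_i+H_i$, where
\[
 F_i=\sum_{k\succ i}\frac{P_k}{d_{ki}^\alpha},\qquad H_i=\sum_{j\prec i}\frac{P_j}{d_{ji}^\alpha}.
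\]
Both sums are finite by (S1). We show that both are $O(\Phi_i)$.

\header{Longer links}
The terms of $F_i$ with $d_{ki}\ge\ell_i$ sum to at most $2^\alpha\Phi_i$. Suppose that $k\succ i$ and $d_{ki}<\ell_i$. Then $\ell_k<4\ell_i$ by (S2). Every $k'\succ k$ satisfies
\[
 \ell_i+d_{k'i}\ \le\ \ell_i+d_{k'k}+\ell_k+d_{ki}\ \le\ 3(\ell_k+d_{k'k}).
\]
It follows that $\Phi_k\le3^\alpha\Phi_i$, and so $P_k\le12^\alpha\kappa\,\ell_i^\alpha\Phi_i$. By (S1), these terms sum to at most $12^\alpha\kappa K\Phi_i=\Phi_i/4$. Hence $F_i\le(2^\alpha+1)\Phi_i$.

\header{Shorter links}
Substituting the definition of $P_j$ gives
\[
 H_i=\kappa N\sum_{j\prec i}\frac{\ell_j^\alpha}{d_{ji}^\alpha}
 +\kappa\sum_{k}P_k\sum_{j\prec i,\ j\prec k}\frac{\ell_j^\alpha}{d_{ji}^\alpha\,(\ell_j+d_{kj})^\alpha}.
\]
For every $k$, including $k=i$, we have $d_{ki}\le(\ell_j+d_{kj})+d_{ji}$. Therefore
\[
 \frac{\ell_j^\alpha}{d_{ji}^\alpha\,(\ell_j+d_{kj})^\alpha}\ \le\
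 \frac{2^\alpha}{d_{ki}^\alpha}\Bigl(\frac{\ell_j^\alpha}{d_{ji}^\alpha}+\frac{\ell_j^\alpha}{(\ell_j+d_{kj})^\alpha}\Bigr).
\]
The first term in parentheses sums over $j$ to at most $K$, by (S1). The second is at most $w(j,k)$, so it also sums to at most $K$. We obtain
\[
 H_i\ \le\ \kappa KN+2^{\alpha+1}\kappa K\sum_k\frac{P_k}{d_{ki}^\alpha}\ \le\ \frac N4+\frac12\,(F_i+H_i+\kappa\Phi_i).
\]
As $N\le\Phi_i$, this gives $H_i\le F_i+2\Phi_i$. Altogether $N+F_i+H_i\le(2^{\alpha+1}+5)\Phi_i$, so every SINR is at least $\kappa/(2^{\alpha+1}+5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:local}, and then Lemma~\ref{lem:sep} with $m=K^{O(1)}$. By Lemma~\ref{lem:power}, the resulting set of $\Omega(|S|/\log K)$ links is $\Omega(1/K)$-feasible. It stays so if we undo the reversal. Lemma~\ref{lem:split} raises the threshold to $1/K$ at a constant loss.
\end{proof}

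\subsection{Proof of Theorem~\ref{thm:gap}}

All our lower bounds use one construction. Take a rooted tree with $\tau$ nodes and a multiset of $n$ directed paths, each between two distinct leaves. A path goes \emph{up} to its highest node, its \emph{top}, and then goes \emph{down}. A family of paths is \emph{consistent} if no edge is used in both directions.

Write $h(v)$ for the depth of node $v$ and $c(v)$ for its number of children. Fix an integer $M\ge2\tau$. Place the root at $0$, and place the children of each node $v$ at offsets $0,1,\dots,c(v)-1$ times $M^{-h(v)}$ from $v$. Each path becomes a link on the real line, from its first leaf to its last.

\begin{lemma}\label{lem:tree}
These links have the following properties.
\begin{itemize}
\item[(a)] Distinct leaves with lowest common ancestor $u$ are at distance between $M^{-h(u)}/2$ and $c(u)M^{-h(u)}$.
\item[(b)] If two transmitting links use an edge in opposite directions, then one of them has SINR at most $(6\tau/M)^{\alpha/2}$.
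\item[(c)] Every consistent family has powers such that the following holds for each of its links $i$, with top $v$. The noise is at most the signal of $i$. The interference from any other link $j$ is at most $(2c(v))^\alpha$ times that signal. This bound improves by a factor of $M^{-\alpha/2}$ if the tree path from $s_j$ to $r_i$ has an edge that the family does not use.
\end{itemize}
In particular, if $Q\ge n(2\tau)^\alpha$ and $M>6\tau Q^{2/\alpha}$, then a family is $(1/Q)$-feasible exactly when it is consistent.
\end{lemma}

\begin{proof}
The subtree of a node $v$ spans an interval of length at most $\tau M^{-h(v)}$, starting at $v$. This gives (a).

For (b), suppose that $j$ goes up and $i$ goes down through an edge whose upper end has depth $h$. Then $d_{ji}\le\tau M^{-h-1}$, while both lengths are at least $M^{-h}/2$. Also $d_{ij}\le\ell_i+d_{ji}+\ell_j\le3\max\{\ell_i,\ell_j\}$. The product of the two SINRs is at most
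\[
 \Bigl(\frac{d_{ji}\,d_{ij}}{\ell_i\ell_j}\Bigr)^\alpha\le\Bigl(\frac{6\tau}{M}\Bigr)^\alpha .
\]

For (c), let $g(e)=1$ if the family uses edge $e$ upwards, $g(e)=0$ if it uses $e$ downwards, and $g(e)=1/2$ otherwise. Let $\psi(x)$ be the sum of $g$ from the root to node $x$. Give a link with top $v$ the power $M^{\alpha(\psi(v)-h(v))}$.

For link $i$ with top $v$ we have $\psi(v)=\psi(r_i)$, so its signal is at least $M^{\alpha\psi(r_i)}/c(v)^\alpha$. The function $\psi-h$ is constant along upward edges, so $P_j=M^{\alpha(\psi(s_j)-h(s_j))}$. Consistency implies $s_j\neq r_i$; let $u$ be their lowest common ancestor. By (a), the interference from $j$ is at most $2^\alpha M^{\alpha(\psi(r_i)-\gamma)}$, where
\[
 \gamma=\sum_{e\text{ between }s_j\text{ and }u}(1-g(e))\ +\sum_{e\text{ between }u\text{ and }r_i}g(e).
\]
Here $\gamma\ge0$, and $\gamma\ge1/2$ if one of these edges is unused. Finally, scale all powers up until the noise is at most every signal.
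\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bound is \eqref{eq:upper}. The lower bound follows from Lemma~\ref{lem:greedy}, Theorem~\ref{thm:main} with $K=4Q$, and Lemma~\ref{lem:split}.

For tightness, let $D$ be the largest integer with $D2^{D-1}\le Q$, so that $D=\Omega(\log Q)$. Take the complete binary tree of depth $D$, with nodes named by bit strings. For each internal node $v$ and each string $z$ of length $D-|v|-1$, take the path from $v0z$ to $v1z$. These $D2^{D-1}$ links can each have their own channel, so $\OPT^Q=D2^{D-1}$.

Choose $M>6\tau Q^{2/\alpha}$. By Lemma~\ref{lem:tree}(b), a $(1/Q)$-feasible family is consistent. Orient all edges of the tree in agreement with it. For a leaf $x$, let $v(x)$ be the highest ancestor such that the edges between $x$ and $v(x)$ all point up or all point down.

A path of the family with top $v$ has only upward edges on one side and only downward edges on the other. The edge above $v$, if any, agrees with just one side. So $v=v(x)$ for one of the two endpoints $x$. A path is determined by its top and one endpoint, so the family has at most $2^D$ members. Hence $\OPT_{1/Q}\le(2/D)\,\OPT^Q$.
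\end{proof}

\section{Further Applications}\label{sec:further}

\subsubsection*{Scheduling}
The scheduling problem asks for a partition of $L$ into the fewest $\beta$-feasible sets, called slots. When $\beta$ is part of the input, a polylogarithmic ratio is both achievable and, under a standard assumption, necessary.

\begin{theorem}\label{thm:sched}
Scheduling with power control and a common threshold $\beta\le1$ can be approximated within $O(\log n\cdot(1+\log\min\{n,1/\beta\}))$. Even on the real line, every constant ratio is NP-hard to achieve. For $\varepsilon>0$, no polynomial-time algorithm has ratio $(\log n)^{1/4-\varepsilon}$ unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{(\log n)^{O(1)}})$.
\end{theorem}

\begin{proof}
For the upper bound, repeatedly remove the set found by Theorem~\ref{thm:approx}. The usual set cover analysis adds a factor of $O(\log n)$.

For the lower bounds we use the relation between arc colorings and vertex colorings \cite{HE72}. Let $G$ be a graph with $p$ vertices and chromatic number $\chi$. Form a star whose leaves are the vertices of $G$. For every edge of $G$, take both directed paths between its ends. By Lemma~\ref{lem:tree}, for a suitable $\beta=1/\mathrm{poly}(p)$, a set of links is feasible exactly when no vertex both sends and receives in it.

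A $\chi$-coloring gives a schedule with $2\lceil\log_2\chi\rceil$ slots: each bit of the color gives one slot for each direction. Conversely, a schedule with $k$ slots gives a $2^k$-coloring, in which a vertex is colored by the set of slots where it sends.

So a $\rho$-approximation colors $G$ with at most $(2\chi)^{2\rho}$ colors. Together with the trivial $p$-coloring, it approximates $\chi$ within $\max\{(2A)^{2\rho},p/A\}$ for every $A\ge1$.

For constant $\rho$, take $A=p^{\gamma}$ with $\gamma>0$ small. The ratio is then $p^{1-\gamma}$, which is NP-hard to achieve \cite{Zuc07}. For $\rho=O((\log p)^{1/4-\varepsilon})$, take $A=2^{(\log p)^{3/4+\varepsilon/2}}$. The ratio is then $p/A$, which Khot and Ponnuswami \cite{KP06} exclude under the stated assumption.
\end{proof}

\subsubsection*{Flexible Data Rates}
In the model of \cite{Kes12}, each link earns a utility that depends on its SINR, and the goal is to maximize the total. That paper gives an $O(\log n)$-approximation when all utilities vanish below SINR one. Its reduction to thresholds now applies without this restriction.

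Let the utilities be nondecreasing and zero at SINR zero, and let $U$ be the largest value that any of them attains. As in \cite{Kes12}, we assume that the least SINR achieving a given utility can be computed. Links that earn less than $U/(2n)$ contribute at most half of the optimum. For each of the $O(\log n)$ values $U/2^k\ge U/(4n)$, set every threshold to the least SINR that earns this value, omitting links that cannot earn it. Apply Corollary~\ref{cor:indiv} and keep the best outcome. This is an $O(\log^3n)$-approximation.

\subsubsection*{Tree Orientation}
In Maximum Tree Orientation, we are given a tree and $n$ ordered pairs of nodes. We must orient the edges so that as many pairs as possible are joined by a directed path. Attach a new leaf for each end of each pair. Lemma~\ref{lem:tree} then turns the instance into a capacity instance on the line with the same solutions, where $1/\beta$ is polynomial in the input size.

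The best published ratio for this problem that we know of is $O(\log n/\log\log n)$, with $n$ measuring the input size \cite{GSS10}. Improving Theorem~\ref{thm:approx} by more than a factor of order $\log\log(1/\beta)$ would improve that bound too.

\appendix

\section{Missing Proof from Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Fix powers satisfying \eqref{eq:sinr}, and put each link into one of $\lceil4\beta'/\beta\rceil$ classes uniformly at random. The expected interference on a link from its own class is at most $1/(4\beta')$ times its signal. Keep the link if this interference is at most $1/(2\beta')$ times its signal. By Markov's inequality, it is kept with probability at least $1/2$. Finally, scale the powers until the noise is also at most $1/(2\beta')$ times every signal.
\end{proof}

\section{Missing Proof from Section~\ref{sec:apps}: Hardness of Capacity}\label{app:sse}

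For a regular edge-weighted graph on $p$ vertices, let $\pi$ be the distribution on ordered pairs of vertices given by the weights. Put $e(S)=\pi(S\times S)$. The Small-Set Expansion Hypothesis \cite{RS10} says that for every $\eta>0$ there is a $\delta>0$ for which the following cases are NP-hard to distinguish.
\begin{itemize}
\item \textsc{Yes}: some set $S$ of $\delta p$ vertices has $e(S)\ge(1-\eta)\delta$.
\item \textsc{No}: every set $S$ of $\delta p$ vertices has $e(S)\le\eta\delta$.
\end{itemize}
Take $\eta\le1/4$ and $p$ large, and round $\pi$ down to multiples of $p^{-3}$. In the \textsc{Yes} case we then have $\delta/2\le e(S)\le\delta$, where the upper bound follows from regularity. In the \textsc{No} case, $e(S)\le\eta\delta$ whenever $|S|\le\delta p$.

We stack about $1/\delta$ levels of this graph in a tree, so that the levels compete for the leaves. In the \textsc{Yes} case, a level reaches its capacity while using only a $\delta$ fraction of the leaves. In the \textsc{No} case it needs many more.

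\begin{proof}[Proof of Theorem~\ref{thm:sse}]
Let $D=\lceil1/\delta\rceil$. We define trees $B_0,\dots,B_D$, where $B_0$ is a single leaf.

The tree $B_t$ has $D$ layers of \emph{junctions}, starting with its root. Every junction $v$ has two children, the \emph{hubs} $v^0$ and $v^1$. Below each hub hang $p$ copies of $B_{t-1}$, indexed by the vertices of the graph. Unless $v$ is in the last layer, each of its hubs has one more child, a junction of the next layer. These junctions have \emph{level} $t$. We work in $B_D$, which has size $p^{O(D)}$.

Define a distribution $\nu_t$ on the leaves of $B_t$ by a walk from the root. Choose $k\in\{1,\dots,D\}$ uniformly. At each junction, move to a uniformly random hub. After the $k$-th junction, \emph{exit} into a uniformly random copy below the hub and continue by $\nu_{t-1}$. Let $\mu(v)$ be the probability that the walk in $B_D$ exits at junction $v$. The values $\mu(v)$ sum to one on each level.

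\header{The links}
Let $v$ be a junction of level $t$. Let $z$ be a leaf in copy $x$ below $v^0$, and $z'$ a leaf in copy $y$ below $v^1$. We create
\[
 W\mu(v)\,\pi(x,y)\,\nu_{t-1}(z)\,\nu_{t-1}(z')/\delta
\]
parallel paths from $z$ to $z'$. Here $W=p^{O(D)}$ is chosen so that these numbers, and all $W\mu(v)$, are integers. Every path with top $v$ gets the threshold $1/(c_0W\mu(v))$, where $c_0=\lceil2\cdot4^\alpha\rceil$.

Embed the paths by Lemma~\ref{lem:tree}. Choose $M\ge2\tau$ polynomially large, so that $(6\tau/M)^{\alpha/2}<\beta_{\min}$ and $n4^\alpha M^{-\alpha/2}\le1$.

\header{The \textsc{Yes} case}
Call a junction \emph{free} if it lies inside no copy indexed by a vertex of $S$. At each free junction $v$, select all paths with top $v$ and $x,y\in S$. Their number is $W\mu(v)e(S)/\delta$, which lies between $W\mu(v)/2$ and $W\mu(v)$.

The paths selected at different free junctions lie in vertex-disjoint subtrees. So the selected family is consistent, and Lemma~\ref{lem:tree}(c) applies. Measured against the signal of a link with top $v$, each other link with top $v$ contributes at most $4^\alpha$. All remaining links together contribute at most $1$, and so does the noise. The total is at most $4^\alpha(W\mu(v)-1)+2\le c_0W\mu(v)$, so the family is feasible.

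The free junctions of level $D-i$ have total measure $(1-\delta)^i$. The family therefore has size at least
\begin{equation}\label{eq:yes}
 \frac W2\sum_{i=0}^{D-1}(1-\delta)^i\ \ge\ \frac{W}{4\delta}.
\end{equation}

\header{The \textsc{No} case}
Let $X$ be feasible. By Lemma~\ref{lem:tree}(b), it is consistent. Let $X_v$ be its set of links with top $v$. We first bound $|X_v|$ in two ways.

By Lemma~\ref{lem:tree}(a), all distances from a sender of $X_v$ to a receiver of $X_v$ agree within a factor of $4$. If $|X_v|\geq 2$, the link of least power in $X_v$ thus has SINR at most $4^\alpha/(|X_v|-1)$. Hence
\begin{equation}\label{eq:cap}
 |X_v|\le C\,W\mu(v),\qquad\text{where } C=1+4^\alpha c_0 .
\end{equation}

Let $v$ have level $t$. Let $f(x)$ be the $\nu_{t-1}$-measure of the senders of $X_v$ in copy $x$ below $v^0$. Define $g(y)$ in the same way for receivers below $v^1$. Let $a_v$ be the average of $(f+g)/2$ over the vertices, and let $E=\sum_{x,y}\pi(x,y)f(x)g(y)$. Then $|X_v|\le W\mu(v)E/\delta$.

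Put $\lambda=\min\{1,\delta/(2a_v)\}$. Form a random set $S$ that contains each vertex $x$ independently with probability $\lambda(f(x)+g(x))/2$. Its expected size is at most $\delta p/2$. By Hoeffding's inequality, $|S|>\delta p$ has probability at most $e^{-\delta^2p/2}\le\eta\delta$. Therefore
\[
 \lambda^2E/4\ \le\ \mathbb E[e(S)]\ \le\ 2\eta\delta,
\]
and so $E/\delta\le8\eta+32\eta(a_v/\delta)^2$. Combining this with \eqref{eq:cap}, and using $\min\{C,A+B\}\le A+\sqrt{CB}$, we get
\begin{equation}\label{eq:local}
 |X_v|\ \le\ W\mu(v)\Bigl(8\eta+\sqrt{32C\eta}\;\frac{a_v}{\delta}\Bigr).
\end{equation}

Next we show that different levels share few leaves. Let $U_t$ be the set of endpoints of links in $X$ whose top has level $t$. The sum of $\mu(v)a_v$ over level $t$ equals $\nu_D(U_t)$. We claim that
\begin{equation}\label{eq:share}
 \nu_D\Bigl(U_t\cap\bigcup_{t'>t}U_{t'}\Bigr)\le\frac1D .
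\end{equation}

To see this, let $t<D$ and condition on the copy of $B_t$ that contains the random leaf $z$. Suppose that a link of a higher level ends at $z$. It uses the edge above this copy, and all edges from there to $z$, in one direction $\sigma$. By consistency, $\sigma$ depends only on the copy.

Call a junction $v$ \emph{active} if $X_v\ne\emptyset$. Its two hub edges are then used in opposite directions. So at each active junction, the walk takes the edge of direction $\sigma$ with probability $1/2$. For $z$ to lie in the set in \eqref{eq:share}, the $k$-th junction must be active, and the walk must take that edge at every active junction among the first $k$.

Choose the hubs in all $D$ layers before choosing $k$. The expected number of values of $k$ that qualify is at most $\sum_{j\ge1}2^{-j}=1$. Since $k$ is uniform, \eqref{eq:share} follows.

Counting each leaf at the highest level that uses it, \eqref{eq:share} gives $\sum_t\nu_D(U_t)\le2$. Summing \eqref{eq:local} over all junctions now yields
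\[
 |X|\ \le\ W\Bigl(8\eta D+\frac{2\sqrt{32C\eta}}{\delta}\Bigr)=O(\sqrt\eta)\,\frac W\delta .
\]
Together with \eqref{eq:yes}, this is a gap of $\Omega(1/\sqrt\eta)$, and $\eta$ can be arbitrarily small.
\end{proof}

\section{Missing Proof from Section~\ref{sec:proofs}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mn}, following \cite{CKR05,MN07}]
Choose $\rho$ uniformly from $[\Delta/4,\Delta/2]$, and order $V$ at random. Assign each point to the first point within distance $\rho$ of it. The resulting clusters have diameter at most $\Delta$.

The ball $B(x,t)$ lies in one cluster if the first point of $B(x,\rho+t)$ belongs to $B(x,\rho-t)$. With $\phi(r)=\ln|B(x,r)|$, this has probability $e^{\phi(\rho-t)-\phi(\rho+t)}$ for given $\rho$. As $\phi$ is nondecreasing and $t\le\Delta/8$,
\[
 \mathbb E\,[\phi(\rho+t)-\phi(\rho-t)]\ \le\ \frac{8t}{\Delta}\bigl(\phi(\Delta)-\phi(\Delta/8)\bigr).
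\]
Jensen's inequality completes the proof.
\end{proof}

\end{document}
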